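\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\mc}{\mathcal}
\newcommand{\cat}{{}^\frown}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Countably compact Fr\'echet spaces without perfect pre-images of $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
From $\bb=\cc$ we construct a separable, zero-dimensional, countably compact
Fr\'echet space which is not compact and includes no perfect pre-image of
$\omega_1$. This answers a question of Dow and Tall about PFA$(S)[S]$ in the
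negative, and also settles the corresponding question for PFA.
\end{abstract}

\renewcommand{\thefootnote}{}
\footnotetext{2020 Math.\ Subj.\ Class.\ Primary 54A35, 54D20, 54D55; Secondary
03E17, 03E57, 54D30, 54G20.}
\footnotetext{Key words and phrases: countably compact, countably tight,
Fr\'echet, $\omega$-bounded, perfect pre-image of $\omega_1$, PFA, PFA$(S)[S]$,
resolution, $\bb=\cc$.}

\section{Introduction}

This paper takes up the problem left open in \cite{DT}. All spaces are regular
and $T_1$. One of the main topological uses of proper forcing has been to show
that a countably compact space with good local properties is either compact or
includes a copy of $\omega_1$. Under PFA this holds for first countable spaces,
by work of Fremlin and Balogh (\cite{Fr}, \cite{B}; see also \cite{BDFN}), and
for countably tight perfect pre-images of $\omega_1$, by a theorem of Eisworth
\cite{E}. Dow and Tall obtained such results under PFA$(S)[S]$, that is, after
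forcing with a coherent Souslin tree $S$ over a model of the forcing axiom for
proper posets that preserve $S$.

\begin{thm}[\cite{DTm}, \cite{DT}]\label{known}
Assume PFA$(S)[S]$. A countably compact, non-compact space includes a copy of
$\omega_1$ provided that it is
\begin{enumerate}
\item sequentially compact and of character at most $\aleph_1$, or
\item hereditarily normal, or
\item countably tight and $\omega$-bounded, or
\item countably tight and locally compact.
\end{enumerate}
\end{thm}

They asked whether countable tightness suffices on its own
\cite[Problem 1]{DT}: under PFA$(S)[S]$, must a countably tight, countably
compact space which is not compact include a perfect pre-image of $\omega_1$,
and therefore, by (3), a copy of $\omega_1$? We show that it need not, even if
the space is Fr\'echet.

\begin{thm}\label{main}
$\bb=\cc$ implies there is a separable, zero-dimensional, sequentially compact,
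non-compact Fr\'echet space in which every $\omega$-bounded subspace is compact.
\end{thm}

\begin{cor}\label{answer}
Each of PFA$(S)[S]$, PFA, Martin's Axiom and CH implies there is a separable,
countably compact, non-compact Fr\'echet space which includes no perfect
pre-image of $\omega_1$.
\end{cor}

The classical countably tight, countably compact, non-compact spaces without
perfect pre-images of $\omega_1$ are those of Ostaszewski \cite{O}, from
$\diamondsuit$, and of Hajnal and Juh\'asz \cite{HJ}, from CH. They are
$S$-spaces, so PFA rules them out. The hypothesis of Theorem \ref{main}, by
contrast, is a consequence of the forcing axioms.

Our space is assembled from a tree of first countable spaces. Resolving points
along a tree goes back to Fedorchuk \cite{Fe} and, in Boolean form, to Koszmider
\cite{K}; Dow and Shelah \cite{DS} used such a tree under $\bb=\cc$ to build an
Efimov space. Here two kinds of step are combined. A point of countable
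character is resolved by an almost disjoint family, chosen so that sequences can
still converge to what is left of the point while suitable larger sets cannot.
A point that arises at a level of uncountable cofinality is discarded, and
countable compactness is restored by van Douwen's method \cite{vD}.

\section{A problem of Dow and Tall}

We first draw the consequences of Theorem \ref{main}. Its proof occupies
Sections \ref{sec:first}--\ref{sec:bounded}.

\begin{defn}
A space is \textbf{Fr\'echet} if each point in the closure of a set is the limit
of a sequence from that set. A space $W$ is \textbf{$\omega$-bounded} if the
closure in $W$ of each countable subset of $W$ is compact.
\end{defn}

As usual, $\bb$ is the least size of a family of functions from $\omega$ to
$\omega$ that is unbounded under eventual domination. The next fact is well
known.

\begin{lem}\label{bc}
PFA$(S)[S]$ implies $\bb=\cc=\aleph_2$.
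\end{lem}

\begin{proof}
In a model of PFA$(S)$ we have $\mathfrak p=\bb=\cc=\aleph_2$ (see \cite{DT}).
Forcing with $S$ is ccc and adds no reals. So in the extension any set of
$\aleph_1$ reals is included in a ground model set of size $\aleph_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{answer}]
Each of the four hypotheses implies $\bb=\cc$. Suppose $f$ is a perfect map from
$W$ onto $\omega_1$. Then $W$ is not compact, and each countable subset of $W$
lies in one of the compact sets $f^{-1}([0,\alpha])$. Hence $W$ is
$\omega$-bounded, and cannot be a subspace of the space in Theorem \ref{main}.
\end{proof}

Fr\'echet spaces are countably tight, so this solves Problem 1 of \cite{DT}.
A separable space has weight at most $\cc$, and so we also get:

\begin{cor}
The bound $\aleph_1$ in Theorem \ref{known}(1) cannot be raised to $\aleph_2$,
even for separable Fr\'echet spaces.
\end{cor}

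\begin{rem}
The example limits two other theorems in the same way. Eisworth and Nyikos
\cite{EN} proved it consistent with CH that every first countable, countably
compact, non-compact space includes a copy of $\omega_1$. By Corollary
\ref{answer}, no model of CH satisfies this statement with ``Fr\'echet'' in place
of ``first countable''. Bella, Dow and Hern\'andez-Guti\'errez \cite{BDH} proved
from PFA that every $\omega$-bounded, non-compact Tychonoff space of cardinality
at most $\cc$ includes a copy of $\omega_1$. Our space has cardinality at most
$\cc$, so ``$\omega$-bounded'' cannot be replaced there by ``sequentially compact
and Fr\'echet''.
\end{rem}

We have not been able to remove the hypothesis $\bb=\cc$.

\begin{prob}
Is there in ZFC a countably tight, countably compact, non-compact space which
includes no perfect pre-image of $\omega_1$?
\end{prob}

Theorem \ref{known}(2) suggests a second question.

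\begin{prob}
Under PFA$(S)[S]$, can such a space be normal?
\end{prob}

\section{First countable spaces}\label{sec:first}

\emph{For the rest of the paper we assume $\bb=\cc$.} It follows that $\cc$ is
regular and that every infinite maximal almost disjoint family on $\omega$ has
size $\cc$ \cite{vD}.

\begin{definition}
A \textbf{block} of a space is a countably compact open subset. A space is
\textbf{admissible} if it is Hausdorff, has cardinality at most $\cc$, and each
of its points has a countable neighborhood base consisting of blocks. A subset
of an admissible space is \textbf{bounded} if it is included in a block, and
\textbf{divergent} if it is countably infinite, closed and discrete.
\end{definition}

Countably compact subsets of first countable Hausdorff spaces are closed. So the
blocks of an admissible space are clopen, and the space is zero-dimensional. A
countably infinite set is divergent if and only if it meets every block in a
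finite set. Given a chain of at most $\cc$ admissible spaces, each an open
subspace of the later ones, we topologize the union so that they are all open
subspaces. The union is then admissible.

\begin{definition}
An admissible space $L$ is \textbf{punctured} if it is the union of countably
many blocks but is not countably compact. In that case $L^+=L\cup\{\infty\}$ is
the space in which $L$ is an open subspace and the complements of the blocks of
$L$ form a base at $\infty$.
\end{definition}

If $K_0\subseteq K_1\subseteq\cdots$ are blocks covering $L$, then every
countably compact subset of $L$ is included in some $K_n$. It follows that $L^+$
is admissible and countably compact. Conversely, if $Y$ is admissible and
countably compact and $y\in Y$ is not isolated, then $L=Y\setminus\{y\}$ is
punctured, and $L^+$ is $Y$ with $y$ in the role of $\infty$.

The next two lemmas are essentially due to van Douwen \cite{vD}, who adapted the
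method of \cite{O} to $\bb=\cc$. We include proofs because our blocks need not be
compact.

\begin{lem}\label{dominate}
Let $\langle p_n:n\in\omega\rangle$ be a sequence in an admissible space, and let
$V_n$ be a neighborhood of $p_n$. Let $\mc Z$ be a family of fewer than $\cc$
closed sets, each of which contains $p_n$ for only finitely many $n$. Then there
are blocks $U_n$ with $p_n\in U_n\subseteq V_n$ such that each member of $\mc Z$
meets $U_n$ for only finitely many $n$.
\end{lem}

\begin{proof}
Let $\langle U(n,k):k\in\omega\rangle$ be a decreasing base at $p_n$ consisting
of blocks included in $V_n$. For $Z\in\mc Z$ choose $f_Z:\omega\to\omega$ so that
$U(n,f_Z(n))\cap Z=\emptyset$ whenever $p_n\notin Z$. Let $f$ eventually dominate
every $f_Z$, and put $U_n=U(n,f(n))$.
\end{proof}

\begin{lem}\label{complete}
Let $L$ be admissible and let $\mc K$ be a cover of $L$ by fewer than $\cc$
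blocks. Then $L$ is a dense open subspace of a countably compact admissible space
$Y$, each point of which has a neighborhood whose trace on $L$ is covered by
countably many members of $\mc K$.
\end{lem}

\begin{proof}
We build admissible spaces $Y_\beta$ for $\beta\le\cc$, each dense and open in
the later ones, and an increasing sequence of covers $\mc K_\beta$ of $Y_\beta$
by blocks. The trace on $L$ of each member of $\mc K_\beta$ will be covered by
countably many members of $\mc K$. We start with $Y_0=L$ and $\mc K_0=\mc K$,
and take unions at limits. Each step adds at most one point and one block, so
$|\mc K_\beta|<\cc$ for $\beta<\cc$. By the usual bookkeeping, every countably
infinite subset $D$ of $Y_\cc$ is considered at some stage $\beta<\cc$ with
$D\subseteq Y_\beta$.

If $D$ is not divergent in $Y_\beta$, do nothing. Otherwise list $D$ without
repetitions as $\{p_n:n\in\omega\}$ and choose $V_n\in\mc K_\beta$ containing
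$p_n$. Apply Lemma \ref{dominate} with $\mc Z=\mc K_\beta$ to get blocks $U_n$.
Add a new point $y$ with basic neighborhoods
\[
N_k=\{y\}\cup\bigcup_{n\ge k}U_n\qquad(k\in\omega).
\]
Every member of $\mc K_\beta$ misses some $N_k$, so the resulting space
$Y_{\beta+1}$ is Hausdorff. A sequence in $N_k$ either has infinitely many terms
in one $U_n$ with $n\geq k$, or converges to $y$. Hence each $N_k$ is a block.
Put $\mc K_{\beta+1}=\mc K_\beta\cup\{N_0\}$. The inductive hypotheses are
preserved and $D$ converges to $y$. So $Y=Y_\cc$ is as required.
\end{proof}

We next describe the families by which points of countable character will be
resolved.

\begin{definition}
Let $L$ be punctured, and let $\mc A$ be a (possibly empty) family of unbounded
clopen subsets of $L$, any two of which have bounded intersection. Write
$D\perp\mc A$ if $D$ is a divergent set meeting each member of $\mc A$ in a
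finite set. We call $\mc A$ a \textbf{resolving family} for $L$ if:
\begin{enumerate}
\item[(R1)] there is a set $D\perp\mc A$;
\item[(R2)] if $H\subseteq L$ cannot be covered by a block together with finitely
many members of $\mc A$, then $H$ includes a set $D\perp\mc A$;
\item[(R3)] if $\langle B_n:n\in\omega\rangle$ is a sequence of countably
infinite bounded sets, and each block meets $B_n$ for only finitely many $n$,
then some member of $\mc A$ meets $B_n$ for infinitely many $n$.
\end{enumerate}
\end{definition}

Condition (R2) is the nowhere maximality familiar from the construction of
compact Fr\'echet spaces \cite{Si}. Condition (R3) is a relative of the weak
tightness of \cite{HG}.

\begin{lem}\label{resolve}
If $L$ is punctured and $E\subseteq L$ is divergent, then there is a resolving
family $\mc A$ for $L$ with $E\perp\mc A$.
\end{lem}

\begin{proof}
Fix blocks $K_0\subseteq K_1\subseteq\cdots$ covering $L$. List, in order type
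$\cc$, all divergent sets and all sequences $\langle B_n\rangle$ as in (R3). We
build increasing families $\mc A_\alpha$ and $\mc D_\alpha$ for $\alpha\le\cc$,
adding at most one set at each step and taking unions at limits. The members of
$\mc A_\alpha$ will be unbounded clopen sets with pairwise bounded intersections,
and each $D\in\mc D_\alpha$ will satisfy $D\perp\mc A_\alpha$. Start with
$\mc A_0=\emptyset$ and $\mc D_0=\{E\}$.

Suppose the $\alpha$th item is a divergent set $D$. If finitely many members of
$\mc A_\alpha$ almost cover $D$, do nothing. Otherwise note that the sets
$A\cap D$, for $A\in\mc A_\alpha$, have pairwise finite intersections and are
fewer than $\cc$ in number. So there is a set $D'\subseteq D$ with
$D'\perp\mc A_\alpha$. Add $D'$ to $\mc D_\alpha$.

Suppose the $\alpha$th item is $\langle B_n\rangle$. If some member of
$\mc A_\alpha$ meets $B_n$ for infinitely many $n$, do nothing. Assume there is
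no such member. Each $D\in\mc D_\alpha$ meets each $B_n$ in a finite set. Since
$|\mc D_\alpha|<\bb$, we can choose $p_n\in B_n$ so that each $D\in\mc D_\alpha$
contains $p_n$ for only finitely many $n$. Lemma \ref{dominate} now applies to
\[
\mc Z=\mc A_\alpha\cup\mc D_\alpha\cup\{K_m:m\in\omega\}
\]
and gives blocks $U_n\ni p_n$. These form a locally finite family, so
$A=\bigcup_nU_n$ is an unbounded clopen set. Its intersection with each member of
$\mc Z$ is bounded, and hence its intersection with each member of
$\mc D_\alpha$ is finite. Add $A$ to $\mc A_\alpha$.

Let $\mc A=\mc A_\cc$. Then $E\perp\mc A$, and (R3) holds. Let $H$ be as in (R2).
Suppose first that only finitely many members of $\mc A$ have unbounded
intersection with $H$. Removing them from $H$ leaves an unbounded set, and any
divergent subset of that set will do. Otherwise choose distinct $A_j\in\mc A$,
$j\in\omega$, with $A_j\cap H$ unbounded. Let $j(n)$ take each value infinitely
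often, and pick $d_n\in (H\cap A_{j(n)})\setminus K_n$. The set
$D=\{d_n:n\in\omega\}$ is divergent and has infinite intersection with every
$A_j$. Hence finitely many members of $\mc A$ cannot almost cover it. So, when
$D$ was considered, a subset $D'$ of it was put into $\mc D_\cc$, and
$D'\perp\mc A$.
\end{proof}

\section{A tree of first countable spaces}\label{sec:tree}

By a \emph{node} we mean a transfinite sequence, and $s\subseteq t$ means that
$s$ is an initial segment of $t$. A node has \emph{type II} if its length is a
limit ordinal of uncountable cofinality, and \emph{type I} otherwise.

\begin{definition}\label{system}
A \textbf{system} consists of the following. First, there is a set $T$ of at most
$\cc$ nodes, closed under initial segments, and there are sets $C_t$ for
$t\in T$. Let $T^*$ be the set of all nodes $t$ such that
$t\restriction\xi\in T$ and $t(\xi)\in C_{t\restriction\xi}$ for every $\xi$ less
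than the length of $t$. We require that $T\subseteq T^*$. Second, there are
spaces $L_t$, for $t\in T^*$, satisfying:
\begin{enumerate}
\item[(a)] $L_\emptyset$ is the topological sum of the countable ordinals
$\omega^n+1$, $n\in\omega$.
\item[(b)] If $t$ has limit length, then $L_t=\bigcup_{s\subsetneq t}L_s$.
\item[(c)] If $t\in T$ has type I, then $C_t$ is a resolving family for $L_t$.
For $A\in C_t$, the space $L_{t\cat A}$ consists of the open subspace $L_t$ and
one new point $e_t$. The basic neighborhoods of $e_t$ are the sets
\[
\{e_t\}\cup\bigl(L_t\setminus(A\cup K)\bigr),\qquad K\text{ a block of }L_t.
\]
\item[(d)] If $t\in T$ has type II, then we are given a countably compact
admissible space $Y_t$ in which $L_t$ is dense and open, and each point of $Y_t$
has a neighborhood whose trace on $L_t$ is included in $L_s$ for some
$s\subsetneq t$. Moreover $C_t=Y_t\setminus L_t$, and
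$L_{t\cat y}=Y_t\setminus\{y\}$ for $y\in C_t$.
\end{enumerate}
\end{definition}

Note that the union of any chain in $T$ belongs to $T^*$. The next lemma shows
that clauses (b) and (c) make sense.

\begin{lem}\label{basic}
In a system, every $L_t$ is admissible, $L_s$ is a dense open subspace of $L_t$
whenever $s\subseteq t$, and $L_t$ is punctured whenever $t$ has type I. In the
situation of (c), the sets $\{\infty\}\cup(A\setminus K)$, for $K$ a block of
$L_t$, form a clopen base at $\infty$ in $L_{t\cat A}^+$.
\end{lem}

\begin{proof}
We use induction on length. The space $L_\emptyset$ is clearly punctured, and so
are the spaces $L_{t\cat y}$ of (d).

In (c), let $K_0\subseteq K_1\subseteq\cdots$ be blocks covering $L_t$. A
sequence in a basic neighborhood of $e_t$ either has infinitely many terms in
some $K_n$ or converges to $e_t$. So these neighborhoods are blocks, and
$L_{t\cat A}$ is admissible. By (R1), $e_t$ is not isolated. The sets
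$\{e_t\}\cup(L_t\setminus A)\cup K_n$ form an increasing cover of $L_{t\cat A}$
by blocks. Their complements $A\setminus K_n$ are nonempty. Hence $L_{t\cat A}$
is punctured, with the stated base at $\infty$.

In (b), $L_t$ is admissible and each earlier $L_s$ is dense and open in it. If
$t$ has type I, then $L_t$ is the union of an increasing sequence of punctured
open subspaces. So it is a countable union of blocks. If it were countably
compact it would equal one of those subspaces, which is impossible.
\end{proof}

\begin{definition}
A \textbf{position} in a system is a pair $(t,D)$ where $t\in T^*$ and $D$ is a
divergent subset of $L_t$. A position $(t',D')$ \textbf{extends} $(t,D)$ if
$t'\supseteq t$ and $D'\subseteq D$. A position $(t,D)$ is \textbf{settled} if
$t\in T$, $t$ has type I, and $D\perp C_t$.
\end{definition}

Settled positions will give rise to convergent sequences. The counting argument
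in the next lemma is of the kind used in constructions of completely separable
almost disjoint families; see for instance \cite{Sh}.

\begin{lem}\label{escape}
If $|T|<\cc$, then every position has an extension $(s,D)$ which is settled or
has $s\notin T$.
\end{lem}

\begin{proof}
Suppose that $(t,E)$ is a position with no such extension. In this proof we
consider only extensions of $(t,E)$. All of them are unsettled and have their
nodes in $T$.

\emph{Each position $(s,D)$ has an extension of the form $(s\cat c,D')$.} If $s$
has type I, some $A\in C_s$ has infinite intersection with $D$. Since $A$ is
closed in $L_{s\cat A}$, the pair $(s\cat A,D\cap A)$ is a position. If $s$ has
type II, some infinite $D'\subseteq D$ converges to a point $y$ of $Y_s$. Then
$y\in C_s$, and $(s\cat y,D')$ is a position.

\emph{Each position $(s,D)$ has two extensions with incomparable nodes.} If $D$
is divergent in $L_u$ for all $u$ in a chain of nodes, then by (b) it is
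divergent in the space attached to the union of the chain. So by Zorn's Lemma
there is a maximal $u\supseteq s$ such that $(u,D)$ is a position. Extend $(u,D)$
to a position $(u\cat c_0,D_0)$. By maximality, $D$ is not divergent in
$L_{u\cat c_0}$, so some infinite $D'\subseteq D$ converges in that space. Extend
$(u,D')$ to a position $(u\cat c_1,D_1)$. Since $D_1$ converges in
$L_{u\cat c_0}$, we have $c_1\ne c_0$.

We can therefore choose positions $(s_\sigma,D_\sigma)$, for
$\sigma\in2^{<\omega}$, so that the positions indexed by $\sigma\cat0$ and
$\sigma\cat1$ extend $(s_\sigma,D_\sigma)$ and have incomparable nodes. For
$f\in2^\omega$ let $s_f=\bigcup_ns_{f\restriction n}$, and let $D_f\subseteq E$
be an infinite set almost included in every $D_{f\restriction n}$. Then $D_f$ is
divergent in each $L_{s_{f\restriction n}}$, so $(s_f,D_f)$ is a position
extending $(t,E)$. Thus the $\cc$ distinct nodes $s_f$ all belong to $T$, a
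contradiction.
\end{proof}

\begin{prop}\label{full}
There is a system in which every position $(t,E)$ with $t$ of type I has a
settled extension. In this system every type I node of $T^*$ belongs to $T$.
\end{prop}

\begin{proof}
We first show that, given a system with $|T|<\cc$ and a position in it, we can
make the position have a settled extension by adding at most two nodes to $T$.
By Lemma \ref{escape} we may assume that it has an extension $(s,D)$ with
$s\in T^*\setminus T$.

If $s$ has type I, put $s$ into $T$, and use Lemma \ref{resolve} to choose $C_s$
with $D\perp C_s$.

If $s$ has type II, its length is less than $\cc$, since its proper initial
segments belong to $T$. Now $L_s$ is the union of the punctured spaces $L_r$,
where $r\subsetneq s$ has type I. So it is covered by fewer than $\cc$ blocks,
each included in some such $L_r$. As the length of $s$ has uncountable
cofinality, Lemma \ref{complete} gives a space $Y_s$ as in (d). Put $s$ into $T$.
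Some infinite $D'\subseteq D$ converges to a point $y\in C_s$, and we apply the
previous case to the position $(s\cat y,D')$.

Now build an increasing sequence of systems $T_\alpha$, $\alpha\le\cc$, starting
with $T_0=\emptyset$, taking unions at limits, and treating one position at each
successor step. Then $|T_\alpha|<\cc$ for $\alpha<\cc$, and a settled position
stays settled. A nonempty type I node of $T_\alpha^*$ is either an immediate
successor of a member of $T_\alpha$ or the union of countably many members of
$T_\alpha$. So at each stage there are at most $\cc$ positions with a type I
node. For the same reason, each such position of the final system is already a
position at some stage $\alpha<\cc$. We can thus arrange by bookkeeping that all
of them are treated.

Finally, if $t\in T^*$ has type I, then $L_t$ has a divergent subset. So some
extension of $t$ belongs to $T$, and hence $t\in T$.
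\end{proof}

\section{A countably compact Fr\'echet space}\label{sec:space}

Fix a system as in Proposition \ref{full}. For each $t\in T$ of type I take a new
point $x_t$, and put
\[
X=L_\emptyset\cup\{x_t:t\in T\text{ has type I}\},\qquad
F_t=\{x_s\in X:s\supseteq t\}\quad(t\in T^*).
\]
For $t\in T$, the set $F_t$ is the disjoint union of the sets $F_{t\cat c}$,
$c\in C_t$, together with $\{x_t\}$ if $t$ has type I. If $t$ has limit length
then $F_t=\bigcap_{s\subsetneq t}F_s$. If $t\notin T$ then $F_t=\emptyset$.

We have defined $Y_t$ when $t\in T$ has type II. Put $Y_t=L_t^+$ if $t$ has type
I, and $Y_t=L_t$ if $t\in T^*\setminus T$. If $t\in T$ has type II and
$y\in C_t$, we identify $Y_{t\cat y}$ with $Y_t$, the point $\infty$ becoming
$y$.

Next we define maps $\pi_t:X\to Y_t$ for $t\in T^*$. On $X\setminus F_t$ the
definition is by recursion, and the values lie in $L_t$. The map $\pi_\emptyset$
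is the identity on $L_\emptyset$. At limits we take unions. The map
$\pi_{t\cat c}$ agrees with $\pi_t$ on $X\setminus F_t$, and for
$x\in F_t\setminus F_{t\cat c}$ we put
\[
\pi_{t\cat c}(x)=
\begin{cases}
e_t&\text{if $t$ has type I},\\
y&\text{if $t$ has type II and }x\in F_{t\cat y}.
\end{cases}
\]
It remains to define $\pi_t$ on $F_t$. If $t$ has type I, it is constantly
$\infty$ there. If $t\in T$ has type II, it takes the value $y$ on $F_{t\cat y}$.
The following properties are immediate.
\begin{enumerate}
\item[(P1)] If $s\subseteq t$, then $\pi_t^{-1}(L_s)=X\setminus F_s$, and
$\pi_t$ agrees with $\pi_s$ on this set.
\item[(P2)] If $t\in T$ has type II and $y\in C_t$, then $\pi_{t\cat y}=\pi_t$.
\end{enumerate}
Since $L_s$ is an open subspace of both $Y_s$ and $Y_t$, (P1) gives:
\begin{enumerate}
\item[(P3)] If $s\subseteq t$, $p\in L_s$ and $\mc G$ is a filter on $X$, then
$\pi_s(\mc G)$ converges to $p$ if and only if $\pi_t(\mc G)$ does.
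\end{enumerate}

Give $X$ the weakest topology that makes every $\pi_t$ continuous. These maps
separate points: $\pi_\emptyset$ separates each point of $L_\emptyset$ from all
other points, and $\pi_t$ separates $x_t$ from $x_s$ when $s\not\supseteq t$. So
$X$ embeds in $\prod_tY_t$, and is a zero-dimensional Hausdorff space of
cardinality at most $\cc$.

For $t$ of type I and $A\in C_t$, let
\[
\widehat A=\pi_t^{-1}(A)\cup F_{t\cat A}=\pi_{t\cat A}^{-1}(A\cup\{\infty\}).
\]
(The node $t$ will be clear from the context.) This is a clopen subset of $X$
which does not contain $x_t$.

\begin{lem}\label{converge}
Let $\mc G$ be a filter on $X$.
\begin{enumerate}
\item $\mc G$ converges to $p\in L_\emptyset$ if and only if
$\pi_\emptyset(\mc G)$ converges to $p$.
\item $\mc G$ converges to $x_t$ if and only if $\pi_t(\mc G)$ converges to
$\infty$ and $X\setminus\widehat A\in\mc G$ for every $A\in C_t$.
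\end{enumerate}
In particular, a base at $x_t$ is given by the sets
\[
X\setminus\bigl(\pi_t^{-1}(K)\cup\widehat A_1\cup\dots\cup\widehat A_m\bigr),
\]
where $K$ is a block of $L_t$, $m\in\omega$, and $A_1,\dots,A_m\in C_t$.
\end{lem}

\begin{proof}
Part (1) follows from (P3), and the conditions in (2) are clearly necessary.
Assume that they hold. We must show that $\pi_s(\mc G)$ converges to
$\pi_s(x_t)$ for every $s\in T^*$.

\emph{Case 1: $s\subseteq t$.} Suppose $s$ has type I. Any block $K$ of $L_s$ is
a block of $L_t$, and $\pi_s^{-1}(K)=\pi_t^{-1}(K)$ by (P1). So $\pi_s(\mc G)$
converges to $\infty=\pi_s(x_t)$. If $s$ has type II, then $s\cat y\subseteq t$
for some $y$, and (P2) reduces the matter to the type I node $s\cat y$.

\emph{Case 2: $s\not\subseteq t$.} Let $r$ be the longest common initial segment
of $s$ and $t$, and let $r\cat c\subseteq s$. Then $x_t\notin F_{r\cat c}$, so by
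(P1) and (P3) we may assume that $s=r\cat c$. If $r$ has type II, then
$\pi_s=\pi_r$ and Case 1 applies. Suppose $r$ has type I, and write $c=A$. Then
$\pi_s(x_t)=e_r$, and the pre-images of the basic neighborhoods of $e_r$ are the
sets $X\setminus(\widehat A\cup\pi_r^{-1}(K))$, for $K$ a block of $L_r$. By Case
1, $X\setminus\pi_r^{-1}(K)\in\mc G$ for every such $K$. So it suffices to show
that $X\setminus\widehat A\in\mc G$.

If $r=t$, this is one of our assumptions. Otherwise $r\cat B\subseteq t$ for some
$B\in C_r$ different from $A$. By Case 1 applied to $r\cat B$, we have
$\widehat B\in\mc G$. The set $\widehat A\cap\widehat B=\pi_r^{-1}(A\cap B)$ is
included in $\pi_r^{-1}(K)$ for some block $K$, so its complement belongs to
$\mc G$. Hence $X\setminus\widehat A\in\mc G$.

For the last assertion, apply (2) to the filter generated by the displayed
clopen sets.
\end{proof}

Part (2) provides two kinds of sequence converging to $x_t$.
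\begin{enumerate}
\item[(S1)] If $p_n\in F_{t\cat A_n}$, where the $A_n\in C_t$ are distinct, then
$p_n\to x_t$.
\item[(S2)] If the points $\pi_t(p_n)$ are distinct and form a set
$D\perp C_t$ in $L_t$, then $p_n\to x_t$.
\end{enumerate}

\begin{lem}\label{frechet}
$X$ is separable and Fr\'echet.
\end{lem}

\begin{proof}
A basic neighborhood of $x_t$ includes $\pi_t^{-1}(U)$ for a set of the form
$U=L_t\setminus(K\cup A_1\cup\dots\cup A_m)$. The set $U$ is open in $L_t$, and
is nonempty by (R1). Since $L_\emptyset$ is dense in $L_t$ and $\pi_t$ is the
identity on $L_\emptyset$, the neighborhood meets $L_\emptyset$. So the countable
set $L_\emptyset$ is dense in $X$.

The points of $L_\emptyset$ have countable character by Lemma \ref{converge}(1).
Suppose $x_t\in\overline H\setminus H$. If $H$ meets $F_{t\cat A}$ for infinitely
many $A\in C_t$, then (S1) gives a sequence from $H$ converging to $x_t$.
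Otherwise, by removing finitely many sets $\widehat A$ from $H$, we may assume
that $H\cap F_t=\emptyset$. Then $\pi_t[H]$ is a subset of $L_t$, and it cannot
be covered by a block together with finitely many members of $C_t$. By (R2) it
includes a set $D\perp C_t$. Choose one point of $H$ over each point of $D$, and
apply (S2).
\end{proof}

\begin{lem}\label{seqcompact}
$X$ is sequentially compact.
\end{lem}

\begin{proof}
Let $\langle p_n\rangle$ be a one-to-one sequence in $X$. It has a convergent
subsequence if the following holds:
\begin{enumerate}
\item[$(*)$] for some $t$ of type I and some infinite $I\subseteq\omega$, the
points $\pi_t(p_n)$, $n\in I$, are distinct and form a divergent subset $E$ of
$L_t$.
\end{enumerate}
Indeed, let $(s,D)$ be a settled extension of $(t,E)$. By (P1),
$\pi_s(p_n)=\pi_t(p_n)$ for $n\in I$. So by (S2), the terms $p_n$ with $n\in I$
and $\pi_t(p_n)\in D$ converge to $x_s$.

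If infinitely many $p_n$ lie in $L_\emptyset$, then either a subsequence
converges to a point of $L_\emptyset$, or $(*)$ holds with $t=\emptyset$.
Otherwise the empty node belongs to
\[
R=\{t\in T:p_n\in F_t\text{ for infinitely many }n\}.
\]
This set is closed under initial segments. Let $z\in T^*$ be the union of a
maximal chain in $R$.

Suppose $z\in R$. No immediate successor of $z$ is in $R$. So, passing to a
subsequence, we may assume that $p_n\in F_{z\cat c_n}$ with the $c_n$ distinct.
If $z$ has type I, (S1) applies. If $z$ has type II, then $C_z$ is closed in
$Y_z$, so a subsequence of $\langle c_n\rangle$ converges to some $y\in C_z$.
Then $(*)$ holds with $t=z\cat y$.

Suppose $z\notin R$. Then $z$ has limit length, and after discarding finitely
many terms we have $\pi_z(p_n)\in L_z$ for all $n$. For each $s\subsetneq z$,
(P1) shows that $\pi_z(p_n)\notin L_s$ for infinitely many $n$. Hence the length
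of $z$ has countable cofinality. We can therefore choose a subsequence whose
images under $\pi_z$ are distinct, with only finitely many of them in each $L_s$,
$s\subsetneq z$. These images form a divergent subset of $L_z$, so $(*)$ holds
with $t=z$.
\end{proof}

\section{$\omega$-bounded subspaces}\label{sec:bounded}

We now show that $X$ is not compact, although all its $\omega$-bounded subspaces
are. Both facts come from an analysis of the images of compact subsets of $X$ in
the spaces $Y_t$.

For a space $H$, put $H^{(0)}=H$, let $H^{(j+1)}$ be the set of non-isolated
points of the subspace $H^{(j)}$, and let $H^{(\omega)}=\bigcap_{j<\omega}H^{(j)}$.
These sets are closed in $H$. If $G\subseteq H$ then $G^{(j)}\subseteq H^{(j)}$,
and if $U$ is open in $H$ then $U^{(j)}=H^{(j)}\cap U$. By the choice of
$L_\emptyset$,
\[
L_\emptyset^{(\omega)}=\emptyset\qquad\text{and}\qquad
Y_\emptyset^{(\omega)}=\{\infty\}.
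\]
For $Z\subseteq X$ and $t\in T^*$ write $Z_t=\pi_t[Z]$. By (P1), we have
$Z_t\cap L_s=Z_s\cap L_s$ whenever $s\subseteq t$. Therefore
\begin{equation}\tag{$\dagger$}
Z_t^{(j)}\cap L_s=Z_s^{(j)}\cap L_s\qquad(s\subseteq t,\ j\le\omega).
\end{equation}

\begin{definition}
A compact set $Z\subseteq X$ is \textbf{thick} at $t\in T^*$ if
$Z_t^{(\omega)}\not\subseteq L_t$.
\end{definition}

The sets $Z_t^{(j)}$ are compact and $Y_t\setminus L_t$ is closed. So $Z$ is
thick at $t$ if and only if $Z_t^{(j)}\not\subseteq L_t$ for every $j<\omega$.
When $t$ has type I, this holds if and only if $Z_t^{(j)}\cap L_t$ is unbounded
in $L_t$ for every $j<\omega$.

\begin{lem}\label{thin}
No compact subset of $X$ is thick at any node.
\end{lem}

\begin{proof}
Fix a compact set $Z\subseteq X$.

\begin{claim}\label{child}
If $Z$ is thick at $t$, then $t\in T$, and $Z$ is thick at $t\cat c$ for some
$c\in C_t$.
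\end{claim}

Since $Y_t\ne L_t$, we have $t\in T$. If $t$ has type II, take
$c\in Z_t^{(\omega)}\setminus L_t$ and use (P2). Suppose $t$ has type I, and let
$K_0\subseteq K_1\subseteq\cdots$ be blocks covering $L_t$. For each $n$ there is
a point of $Z_t^{(n+1)}$ in $L_t\setminus K_n$. So there is a countably infinite
bounded set $B_n\subseteq Z_t^{(n)}\cap(L_t\setminus K_n)$. By (R3), some
$A\in C_t$ meets $B_n$ for infinitely many $n$. Then $Z_t^{(j)}$ meets
$A\setminus K_m$ for all $j,m<\omega$. By $(\dagger)$ and Lemma \ref{basic}, the
closed set $Z_{t\cat A}^{(j)}$ contains the point $\infty$ of $Y_{t\cat A}$ for
every $j<\omega$. This proves Claim \ref{child}.

\begin{claim}\label{shrink}
If $Z$ is thick at a type I node $t$, then it is thick at a type I node
$t'\supsetneq t$ such that $Z\cap F_t\not\subseteq F_{t'}$.
\end{claim}

Since $\infty\in Z_t$, the set $Z\cap F_t$ is nonempty. Let $s$ be the longest
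common initial segment of the nodes $u$ with $x_u\in Z\cap F_t$. Then
$t\subseteq s\in T$ and $Z\cap F_t\subseteq F_s$. By (P1) it follows that
$Z_s\cap L_s\subseteq L_t$. Fix $j<\omega$. By $(\dagger)$, the compact set
$Z_s^{(j)}$ includes an unbounded subset of $L_t$. Compact subsets of $L_t$ are
bounded, so $Z_s^{(j)}\not\subseteq L_t$, and hence
$Z_s^{(j)}\not\subseteq L_s$. Thus $Z$ is thick at $s$. By Claim \ref{child}, it
is thick at some $t'=s\cat c$. The maximality of $s$ gives
$Z\cap F_t\not\subseteq F_{t'}$, which proves Claim \ref{shrink}.

\begin{claim}\label{limit}
If $Z$ is thick at type I nodes $t_0\subsetneq t_1\subsetneq\cdots$, then it is
thick at $t=\bigcup_{i<\omega}t_i$.
\end{claim}

The node $t$ belongs to $T^*$ and has type I. A block $K$ of $L_t$ is included in
some $L_{t_i}$, by countable compactness, and is a block of that space. For each
$j<\omega$, the set $Z_{t_i}^{(j)}$ has a point in $L_{t_i}\setminus K$. By
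$(\dagger)$ that point belongs to $Z_t^{(j)}$. So every $Z_t^{(j)}\cap L_t$ is
unbounded, which proves Claim \ref{limit}.

\medskip
Now suppose $Z$ is thick at some node. By Claim \ref{child}, it is thick at a
type I node. Using Claims \ref{shrink} and \ref{limit}, choose a strictly
increasing sequence $\langle t_\xi:\xi<\omega_1\rangle$ of type I nodes at which
$Z$ is thick, and points
\[
p_\xi\in(Z\cap F_{t_\xi})\setminus F_{t_{\xi+1}}.
\]
Let $z=\bigcup_{\xi<\omega_1}t_\xi$, a type II node of $T^*$. By (P1),
$\pi_z(p_\xi)\in L_z\setminus L_{t_\xi}$ for every $\xi$.

On the other hand, each point of $Y_z$ has a neighborhood whose trace on $L_z$ is
included in some $L_{t_\xi}$. This is clause (d) of Definition \ref{system} if
$z\in T$, and it is trivial if $z\notin T$. Finitely many of these neighborhoods
cover the compact set $Z_z$. So $Z_z\cap L_z\subseteq L_{t_\xi}$ for a single
$\xi$, a contradiction.
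\end{proof}

\begin{lem}\label{rank}
If $Z\subseteq X$ is compact, then $Z_t^{(\omega)}=\emptyset$ for every
$t\in T^*$.
\end{lem}

\begin{proof}
We use induction on the length of $t$. By Lemma \ref{thin},
$Z_t^{(\omega)}\subseteq L_t$. The conclusion for $t=\emptyset$ follows because
$L_\emptyset^{(\omega)}=\emptyset$. At limit lengths it follows from
$(\dagger)$. If $t=s\cat y$ with $s$ of type II, it follows from (P2).

Suppose $t=s\cat A$ with $s$ of type I. By $(\dagger)$ and the inductive
hypothesis, $Z_t^{(\omega)}\subseteq\{e_s\}$. If $e_s\in Z_t^{(\omega)}$, then
for each $j<\omega$ the set $Z_t^{(j)}\cap L_s=Z_s^{(j)}\cap L_s$ accumulates at
$e_s$, and so is unbounded in $L_s$. Then $Z$ is thick at $s$, contrary to Lemma
\ref{thin}.
\end{proof}

\begin{lem}\label{images}
If $W\subseteq X$ is $\omega$-bounded, then $W_t$ is compact for every
$t\in T^*$.
\end{lem}

\begin{proof}
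Suppose $p\in W_t^{(\omega)}$. Since $Y_t$ is first countable, a closing-off
argument gives a countable set $G\subseteq W_t$ containing $p$ with the following
property: for each $j<\omega$, every $q\in G\cap W_t^{(j+1)}$ is the limit of a
sequence from $(G\cap W_t^{(j)})\setminus\{q\}$. By induction,
$G\cap W_t^{(j)}\subseteq G^{(j)}$ for all $j$, so $p\in G^{(\omega)}$. As $W$ is
$\omega$-bounded, there is a compact $Z\subseteq W$ with $G\subseteq Z_t$. This
contradicts Lemma \ref{rank}. So $W_t^{(\omega)}=\emptyset$.

Since $W_t$ is countably compact, $W_t^{(j)}=\emptyset$ for some $j<\omega$. But
any countably compact space $H$ with $H^{(j)}=\emptyset$ is compact, by induction
on $j$. Indeed, if $j>0$ then $H^{(j-1)}$ is closed and discrete, hence finite,
and the inductive hypothesis applies to the complement of any open set
including it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
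The space $X$ is zero-dimensional, and by Lemmas \ref{frechet} and
\ref{seqcompact} it is separable, Fr\'echet and sequentially compact. We have
$\pi_\emptyset[X]=Y_\emptyset$ and $Y_\emptyset^{(\omega)}\ne\emptyset$. So $X$
is not compact, by Lemma \ref{rank}.

Let $W\subseteq X$ be $\omega$-bounded. Being a countably compact subspace of a
Fr\'echet Hausdorff space, $W$ is closed. It therefore suffices to show that
every ultrafilter $\mc U$ on $X$ with $W\in\mc U$ converges in $X$. By Lemma
\ref{images}, $\pi_t(\mc U)$ converges to a point $q_t\in Y_t$ for each
$t\in T^*$. If $q_\emptyset\in L_\emptyset$, then $\mc U$ converges by Lemma
\ref{converge}(1). So assume that the empty node belongs to
\[
Q=\{t\in T^*:q_t\notin L_t\}.
\]
Note that $Q\subseteq T$. Let $z$ be the union of a nonempty chain in $Q$ with no
largest element. If $q_z\in L_z$, then $q_z\in L_s$ for some $s$ in the chain,
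and (P3) gives $q_s=q_z\in L_s$, which is false. So $z\in Q$. By Zorn's Lemma,
$Q$ has a maximal element $t$.

If $t$ had type II, then $y=q_t$ would belong to $C_t$, and (P2) would give
$t\cat y\in Q$. So $t$ has type I, and $q_t=\infty$. Let $A\in C_t$. The point
$q_{t\cat A}$ belongs to $L_{t\cat A}$ by the maximality of $t$, and does not
belong to $L_t$ by (P3). Hence $q_{t\cat A}=e_t$, and so
$X\setminus\widehat A\in\mc U$. By Lemma \ref{converge}(2), $\mc U$ converges to
$x_t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B}
{\sc Balogh, Z.}
\newblock On compact Hausdorff spaces of countable tightness.
\newblock {\em Proc. Amer. Math. Soc. 105\/} (1989), 755--764.

\bibitem{BDFN}
{\sc Balogh, Z., Dow, A., Fremlin, D.~H., and Nyikos, P.~J.}
\newblock Countable tightness and proper forcing.
\newblock {\em Bull. Amer. Math. Soc. 19\/} (1988), 295--298.

\bibitem{BDH}
{\sc Bella, A., Dow, A., and Hern\'andez-Guti\'errez, R.}
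\newblock Pseudoradial spaces and copies of $\omega_1+1$.
\newblock arXiv:1904.04416.

\bibitem{vD}
{\sc van Douwen, E.~K.}
\newblock The integers and topology.
\newblock In {\em Handbook of Set-theoretic Topology}, K.~Kunen and J.~E.
Vaughan, Eds. North-Holland, Amsterdam, 1984, pp.~111--167.

\bibitem{DS}
{\sc Dow, A., and Shelah, S.}
\newblock An Efimov space from Martin's Axiom.
\newblock {\em Houston J. Math. 39\/} (2013), 1423--1435.

\bibitem{DTm}
{\sc Dow, A., and Tall, F.~D.}
\newblock Hereditarily normal manifolds of dimension $>1$ may all be metrizable.
\newblock arXiv:1607.04756.

\bibitem{DT}
{\sc Dow, A., and Tall, F.~D.}
\newblock PFA$(S)[S]$ and countably compact spaces.
\newblock arXiv:1607.04368.

\bibitem{E}
{\sc Eisworth, T.}
\newblock On perfect pre-images of $\omega_1$.
\newblock {\em Topology Appl. 125\/} (2002), 263--278.

\bibitem{EN}
{\sc Eisworth, T., and Nyikos, P.~J.}
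\newblock First countable, countably compact spaces and the continuum hypothesis.
\newblock {\em Trans. Amer. Math. Soc. 357\/} (2005), 4269--4299.

\bibitem{Fe}
{\sc Fedorchuk, V.~V.}
\newblock Fully closed mappings and the consistency of some theorems of general
topology with the axioms of set theory.
\newblock {\em Math. USSR Sbornik 28\/} (1976), 1--26.

\bibitem{Fr}
{\sc Fremlin, D.~H.}
\newblock Perfect pre-images of $\omega_1$ and the PFA.
\newblock {\em Topology Appl. 29\/} (1988), 151--166.

\bibitem{HJ}
{\sc Hajnal, A., and Juh\'asz, I.}
\newblock A separable normal topological group need not be Lindel\"of.
\newblock {\em General Topology Appl. 6\/} (1976), 199--205.

\bibitem{HG}
{\sc Hru\v s\'ak, M., and Garc\'ia Ferreira, S.}
\newblock Ordering MAD families a la Kat\v etov.
\newblock {\em J. Symbolic Logic 68\/} (2003), 1337--1353.

\bibitem{K}
{\sc Koszmider, P.}
\newblock Forcing minimal extensions of Boolean algebras.
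\newblock {\em Trans. Amer. Math. Soc. 351\/} (1999), 3073--3117.

\bibitem{O}
{\sc Ostaszewski, A.~J.}
\newblock On countably compact, perfectly normal spaces.
\newblock {\em J. London Math. Soc. (2) 14\/} (1976), 505--516.

\bibitem{Sh}
{\sc Shelah, S.}
\newblock MAD saturated families and SANE player.
\newblock {\em Canad. J. Math. 63\/} (2011), 1416--1435.

\bibitem{Si}
{\sc Simon, P.}
\newblock A compact Fr\'echet space whose square is not Fr\'echet.
\newblock {\em Comment. Math. Univ. Carolin. 21\/} (1980), 749--753.

\end{thebibliography}

\end{document}
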